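# When elasticity prevents boundary layers: a sharp criterion for the inviscid limit of free-surface viscoelastic flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study compressible and incompressible viscoelastic flows with a free surface, in any dimension, for a class of materials that includes the neo-Hookean and Oldroyd-B models. The sign of one number $\beta$, attached to each point of the surface, decides the nature of the inviscid limit. If $\beta>0$ along a smooth inviscid flow, that flow extends to a family of solutions that is $C^\infty$ jointly in viscosity, surface tension and Mach number, down to zero. There is then no boundary layer at any order. If $\beta<0$ at one point, uniform regularity fails under perturbations smaller than every power of the viscosity. For Hookean materials, $\beta$ has the sign of an explicit cubic.

## 1. Introduction

### 1.1 Previous results

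In Newtonian free-surface flow, vanishing viscosity creates a weak boundary layer. The velocity is uniformly Lipschitz, but higher normal derivatives are not controlled [15, 16].

Gu and Lei [5] (incompressible) and Gu and Mei [6] (compressible) discovered that elasticity removes this layer. They proved uniform Sobolev bounds for the neo-Hookean material in a two-dimensional slab, for a short time, with **fixed positive surface tension**. To my knowledge these are the best inviscid limits under the physical force balance on the surface. Compressible flow near a rigid wall is treated in [7, 20].

The principle drawn from these works is that a nondegenerate deformation gradient prevents boundary layers, and recent work has turned to the degenerate case [13]. Free-surface results without surface tension such as [19, 21] assume the degenerate condition $F^Tn=0$. Local existence is known for fixed viscosity [12], and has been studied for purely elastic bodies in [4, 10, 17].

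This paper determines when the principle holds. It holds without surface tension, and in much greater generality, up to the threshold of Biot's surface instability [1]. Beyond that threshold it is false.

### 1.2 The system

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a smooth bounded domain, or the slab $\mathbb T^{d-1}\times(0,1)$ (where $\eta$ below is a fixed linear map plus a periodic one). Let $N$ be the outer normal. The boundary components are divided into a free part $\Gamma\neq\emptyset$ and a no-slip wall $\Gamma_0$, possibly empty.

The unknown is $U=(\eta,q,G)$: the flow map, the pressure and a finite-dimensional internal variable. Put $F=\nabla\eta$, $J=\det F>0$ and $a=JF^{-T}$. In Lagrangian coordinates $y$ the equations are

$$
\begin{gathered}
\rho_0\eta_{tt}-\operatorname{div}P=f,\qquad J=j(y,\mu q),\qquad G_t=\Phi(F,G)\quad\text{in }\Omega,\\
PN+\sigma\mathcal H\,aN=0\ \text{ on }\Gamma,\qquad \eta_t=0\ \text{ on }\Gamma_0,\\
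P=W_F(F,G)-qa+\varepsilon S(F_tF^{-1})a .
\end{gathered}\tag{1}
$$

Here $S(X)=\nu_1(X+X^T)+\nu_2(\operatorname{tr}X)I$ with $\nu_1>0$ and $2\nu_1+d\nu_2>0$. The function $\mathcal H$ is the sum of the principal curvatures of $\eta(\Gamma)$, so that $\mathcal H\,aN$ is the first variation of area. The parameters
$$p=(\varepsilon,\sigma,\mu)\in[0,\infty)^3$$
are the viscosity, the surface tension and the squared Mach number. The value $\mu=0$ gives incompressible flow.

The functions $\rho_0(y)>0$, $W$, $\Phi$ and $j(y,s)$ are smooth on open sets, in which all states take their values. We assume
$$W_{FF}[v\otimes k,v\otimes k]>0\quad(v,k\ne0),\qquad \kappa:=-\partial_sj(y,\mu q)>0 .$$

Call the material *Hookean* if $W=\frac12\operatorname{tr}(FGF^T)$ with $G$ symmetric positive definite. Taking $G=\rho_0I$ and $\Phi=0$ gives the systems of [5] ($\mu=0$) and [6] ($\mu=1$). Taking $\Phi=(F^{-1}F^{-T}-G)/\mathrm{Wi}$ gives the Oldroyd-B fluid, which at $\varepsilon=0$ is the upper-convected Maxwell fluid.

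We write $|\cdot|_k$ for space-time $C^k$ norms, $\|\cdot\|_k$ for the $H^k(\Omega)$ norm and $\|\cdot\|_\Gamma$ for the $L^2(\Gamma)$ norm. *Flat* means vanishing to infinite order at $t=0$.

*Compatible data* for $p$ are a smooth pair $(\hat U,f)$ that satisfies the wall condition, and satisfies the other equations up to flat errors. A solution has these data if $U-\hat U$ is flat. This encodes the usual compatibility conditions of all orders.

### 1.3 The criterion

Let $\mathbb A=W_{FF}-q\,D^2\!\det(F)$, and freeze all coefficients at a point $(t,y)$ with $y\in\Gamma$. For a unit vector $\omega\perp N$ and $\psi\in H^1(\mathbb R_+;\mathbb C^d)$, put $\nabla_\omega\psi=i\psi\otimes\omega-\psi'\otimes N$. Define

$$
\beta(t,y)=\inf_{\omega,\ \|\psi\|_{H^1}=1}\int_0^\infty \mathbb A[\nabla_\omega\psi,\overline{\nabla_\omega\psi}]+\frac{|a:\nabla_\omega\psi|^2}{\mu\kappa}\,ds. \tag{2}
$$

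If $\mu=0$, omit the last term and impose $a:\nabla_\omega\psi=0$. Positivity of $\beta$ is Agmon's condition from elastostatics [18].

Fix $p^0=(0,\sigma_0,\mu_0)$ with $\sigma_0,\mu_0\ge0$. A state is **stable** at time $t$ if either

* $\beta(t,\cdot)>0$ on $\Gamma$, or
* $\sigma_0>0$ and the material is Hookean.

**Theorem 1 (no boundary layer at any order).**

(a) *Compatible data for $p^0$ that are stable at $t=0$ generate a unique smooth solution for a positive time.*

*Now let $U^0$ be any smooth solution on $[0,T]$, with parameters $p^0$ and force $f^0$, that is stable at all times.*

(b) *There are $r\in\mathbb N$ and $\delta>0$ with the following property. Let $(\hat U,f)$ be compatible for $p$, with $\hat\eta=\eta^0$ on $\Gamma_0$ and $|p-p^0|+|\hat U-U^0|_r+|f-f^0|_r<\delta$. Then (1) has a unique smooth solution on all of $[0,T]$, and for every $k$,*
$$|U-U^0|_k\le C_k\big(|p-p^0|+|\hat U-U^0|_{k+r}+|f-f^0|_{k+r}\big).$$

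(c) *For $p\in[0,\infty)^3$ near $p^0$ there are solutions $U^p$ on $[0,T]$ with force $f^0$, with $U^{p^0}=U^0$, such that $U^p(t,y)$ is $C^\infty$ in $(p,t,y)$ up to all boundaries.*

For $p^0=0$ this gives the inviscid, zero surface tension and incompressible limits together, at any relative speeds, with a regular Taylor expansion to every order. For $\sigma_0>0$ it gives the limits of [5, 6] for smooth data in every dimension and domain.

**Theorem 2 (sharpness).** *Let $p_n\to(0,0,\mu_0)$ with $h_n:=\varepsilon_n+\sigma_n>0$, and put $t_n=h_n\log^2h_n$. Assume that $\sigma_n=O(\varepsilon_n)$ or that the material is Hookean. Let $U_n$ be smooth solutions on $[0,t_n]$ with parameters $p_n$. Suppose $U_n(0)$ converges in $C^\infty(\overline\Omega)$ to a state which, for $\mu=\mu_0$, has $\beta<0$ at some $y_0\in\Gamma$.*

*Then there are perturbations of each of the following kinds:*

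1. *an added body force $f_n\in C_c^\infty((0,h_n)\times\Omega)$;*
2. *if $\mu_0>0$, an added initial velocity $v_n\in C_c^\infty(\Omega)$, with no added force.*

*They are $O(h_n^m)$ in $C^k$ for all $k,m$, and have the following property. Along any subsequence for which the perturbed problem has a smooth solution $\tilde U_n$ on $[0,t_n]$,*
$$|U_n|_8+|\tilde U_n|_8\to\infty .$$
*If $\mu_0>0$ and $\sigma_n=0$, then moreover, for large $n$,*
$$\|\nabla\partial_t\eta_n\|_{L^\infty}+\|\nabla\partial_t\tilde\eta_n\|_{L^\infty}\ge \frac{c}{\varepsilon_n\log^2\varepsilon_n}. \tag{3}$$

*In particular, if $\sigma_0=0$ and $\beta<0$ somewhere on $[0,T)\times\Gamma$, then conclusions (b) and (c) of Theorem 1 cannot both hold.*

Both kinds of perturbation preserve all compatibility conditions. By (3), elasticity can destroy even the uniform Lipschitz bound that holds for Newtonian surface waves.

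**Theorem 3 (the explicit threshold).** *Consider a Hookean solution with $\varepsilon=\sigma=0$. At a surface point, let $\Sigma=J^{-1}FGF^T$ be the elastic stress and $K=J/(\mu\kappa)\in(0,\infty]$ the bulk modulus. Then $q>0$. Put*
$$x=q^{-1}\min\{\Sigma e\cdot e:\ e\text{ a unit tangent to }\eta(\Gamma)\},\qquad\vartheta=\frac q{q+K}.$$
*Then $\beta$ is positive if*
$$x^3+5x^2+(11-16\vartheta)x-1 \tag{4}$$
*is positive, and negative if (4) is negative.*

For planar incompressible neo-Hookean flow, the threshold is compression of the surface to about $0.544$ of its natural length. This is Biot's number. Such thresholds are classical in linear stability theory [1, 2, 3]. What is new is that they govern the nonlinear singular limit: Theorem 1(b,c) and Theorem 2.

**Scope.** Theorem 1 concerns smooth data and loses a fixed number of derivatives, whereas the estimates of [5, 6] lose none. Theorem 2 rules out uniform regularity. It does not assert that the perturbed solution survives until $t_n$, or that $L^2$ convergence fails. The borderline $\inf\beta=0$ is not treated.

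**Method.** We linearize in the variable $z=a^T\delta\eta$, in which neither incompressibility nor surface tension involves a moving direction. Normal derivatives then solve an ordinary differential equation *in time*, which is why no layer forms. A related variable is used with Nash–Moser iteration by Lindblad [14]. Theorem 2 uses an indefinite energy with a slowly decreasing growth rate, in the spirit of logarithmic convexity [11] and the variational growth rates of [8].

## 2. The linearized problem

Write (1) as $\mathcal F(U,p)=(f,0,0,0)$, the last component being the condition on $\Gamma$. Let $E$ be the space of smooth $u=(\xi,\pi,\gamma)$ on $[0,T]\times\overline\Omega$ with $\xi=0$ on $\Gamma_0$. Let $E_\flat$ be its flat elements, and let $E'_\flat$ be the space of flat smooth right sides $g=(g_1,\dots,g_4)$. We study
$$L=D_U\mathcal F(U,p):E_\flat\to E'_\flat .$$
The state $U$ need not be a solution.

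The linearized stress is
$$\mathbb A\nabla\xi+W_{FG}\gamma-\pi a+\varepsilon\mathbb B\nabla\xi_t+\varepsilon\mathbb B_1\nabla\xi,$$
where $\mathbb B[X,Y]=J\,S(XF^{-1}):YF^{-1}$ and $\mathbb B_1$ is linear in $F_t$. The tensor $\mathbb A$ is strongly elliptic, because $\det$ is affine in rank-one directions.

Put $b=a^{-T}$ and $\xi=bz$. By Piola's identity $\partial_ja_{ij}=0$,
$$a:\nabla\xi=\operatorname{div}z,\qquad \xi\cdot aN=z\cdot N=:z_N .$$

Let $\mathcal S(z,w)$ be the Hessian of the area of $\eta(\Gamma)$ in the directions $bz,bw$. With $n=aN/|aN|$ and $\xi_n=\xi\cdot n=z_N/|aN|$, the standard variation formulas on $\eta(\Gamma)$ are
$$\delta\mathcal H=-\Delta\xi_n+O(\xi),\qquad \delta(aN)=|aN|\big((\operatorname{div}\xi_{\tan})n-\nabla\xi_n+O(\xi)\big).$$
Here $O(\xi)$ denotes linear terms without derivatives. Integration by parts gives

$$\mathcal S(z,w)=\int_\Gamma e_2(\nabla_\Gamma z_N,\nabla_\Gamma w_N)+e_1(\nabla_\Gamma z_N,w)+e_1(\nabla_\Gamma w_N,z)+e_0(z,w), \tag{5}$$

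with smooth bilinear coefficients and $e_2$ positive definite. Only $z_N$ and $w_N$ are differentiated.

The equation $Lu=g$ now reads as follows, for all smooth $w$ vanishing on $\Gamma_0$:

$$
\begin{gathered}
\mathcal E(z,\gamma;w)-(\pi,\operatorname{div}w)=(g_1,bw)+(g_4,bw)_\Gamma,\\
\operatorname{div}z+\mu\kappa\pi=g_2,\qquad \gamma_t=\Phi_F\nabla(bz)+\Phi_G\gamma+g_3 .
\end{gathered}\tag{6}
$$

Here
$$\mathcal E=(Mz_{tt}+M_1z_t+M_2z,w)+A_0(z,w)+D(\gamma,w)+\varepsilon B(z_t,w)+\varepsilon B_1(z,w),$$
with $M=\rho_0b^Tb$ and
$$A_0=\int_\Omega\mathbb A[\nabla(bz),\nabla(bw)]+\sigma\mathcal S(z,w),\qquad B=\int_\Omega\mathbb B[\nabla(bz),\nabla(bw)].$$
The forms $D$ and $B_1$ are integrals over $\Omega$, bounded on $L^2\times H^1$ and $H^1\times H^1$ respectively. The forms $A_0$ and $B$ are symmetric, and $B\ge0$.

Set $A=A_0+\mu^{-1}(\kappa^{-1}\operatorname{div}z,\operatorname{div}w)$. Let $V$ be the completion of the smooth fields vanishing on $\Gamma_0$ in the norm
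$$\|z\|_V^2=\|z\|_1^2+\sigma\|\nabla_\Gamma z_N\|_\Gamma^2+\mu^{-1}\|\operatorname{div}z\|_0^2 .$$
If $\mu=0$, use only divergence-free fields and omit the terms with $\mu^{-1}$.

The form $A$ and its time derivatives are bounded on $V$, uniformly for bounded $p$. By (5) and Korn's inequality,

$$A(z,z)+C\|z\|_1^2\ge c\|z\|_V^2,\qquad B(z,z)+\|z\|_0^2\ge c\|z\|_1^2. \tag{7}$$

**Lemma 4.** *(i) For a Hookean material and $0<\sigma\lesssim1$,*
$$A(z,z)+C\sigma^{-2}\|z\|_0^2\ge c\|z\|_V^2 .$$
*(ii) If $U^0$ is stable on $[0,T]$, then $A(z,z)+C\|z\|_0^2\ge c\|z\|_V^2$, uniformly for $(U,p)$ near $(U^0,p^0)$ in $C^3\times[0,\infty)^3$.*

*Proof.* (i) Here $W_{FF}$ is positive definite. In Eulerian derivatives,
$$D^2\!\det(F)[\nabla\xi,\nabla\xi]=J\operatorname{div}(\xi\operatorname{div}\xi-\xi\cdot\nabla\xi).$$
The field in parentheses vanishes on the wall. On the free surface its normal component is $\xi_n\operatorname{div}\xi_{\tan}-\xi_{\tan}\cdot\nabla\xi_n+O(|\xi|^2)$. Integrating by parts in the domain and then on the surface,
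$$A(z,z)\ge c\|z\|_V^2-C\|z\|_0\|z\|_1-C\|z\|_\Gamma\|\nabla_\Gamma z_N\|_\Gamma .$$
Conclude with $\|z\|_\Gamma^2\lesssim\|z\|_0\|z\|_1$ and Young's inequality.

(ii) By (i), we may assume $\beta>0$. We claim that at each point the form (2) is coercive on all of $H^1$ when $(\mu_0\kappa)^{-1}$ is replaced by a suitable finite $K_0$. If $\mu_0>0$, take $K_0=(\mu_0\kappa)^{-1}$.

If $\mu_0=0$, solve $\chi''-\chi=a:\nabla_\omega\psi$ with $\|\chi\|_{H^2}\lesssim\|a:\nabla_\omega\psi\|_{L^2}$. Then $\psi-b(i\chi\omega-\chi'N)$ satisfies the constraint. Young's inequality gives the claim for large $K_0$.

This coercivity is an open condition on the coefficients, so for $\mu_0=0$ one $K_0$ serves on all of $[0,T]\times\Gamma$. By Plancherel's theorem in the tangential variables, $\mathbb A+K_0\,a\otimes a$ is coercive on each tangent half-space of $\Gamma$. Strong ellipticity gives coercivity at interior and wall points. Freezing coefficients with a partition of unity yields
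$$\int_\Omega\mathbb A[\nabla\xi,\nabla\xi]+K_0(a:\nabla\xi)^2\ge c\|\xi\|_1^2-C\|\xi\|_0^2 ,$$
and this persists under small perturbations.

If $\mu_0=0$, then $(\mu\kappa)^{-1}\ge2K_0$ for small $\mu>0$, which supplies the last term of the $V$ norm. Formula (5) supplies the boundary term. ∎

The proof also shows that stability at one time persists for nearby times.

## 3. A linear estimate uniform in all parameters

**Proposition 5.** *Let $U^0$ be a smooth state, stable on $[0,T]$. There are $r$ and a neighbourhood of $(U^0,p^0)$ in $C^r\times[0,\infty)^3$ such that, for smooth $U$ and $p$ in it, $L:E_\flat\to E'_\flat$ is bijective and*
$$|L^{-1}g|_k\le C_k\big(|g|_{k+r}+|U|_{k+r}|g|_r\big). \tag{8}$$

*Proof.* The integer $r$ will be enlarged finitely many times. Put
$$\Lambda_k=1+|U|_{k+r},\qquad \mathcal T_k=|g|_{k+r}+\Lambda_k|g|_r .$$
Derivatives of order $i+2$ of all coefficients are $O(\Lambda_i)$. Since $\Lambda_0$ is bounded, interpolation gives $\Lambda_i\mathcal T_{k-i}\lesssim\mathcal T_k$.

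**Step 0: removing $g_2$.** Fix a smooth $w_*$ vanishing on $\Gamma_0$ with $\int\operatorname{div}w_*=1$. Let $R\varphi=(\int\varphi)w_*+v$, where $v$ solves the Stokes system with zero boundary values and divergence $\varphi-(\int\varphi)\operatorname{div}w_*$.

Then $\operatorname{div}R\varphi=\varphi$, and $R:H^k\to H^{k+1}$ is bounded for all $k\ge0$. The trace of $R\varphi$ is a multiple of a fixed smooth field. Subtracting $Rg_2$ from $z$, we may assume $g_2=0$.

**Step 1: energy and existence.** Consider, for all $w\in V$,

$$
\begin{gathered}
\mathcal E(z,\gamma;w)+\mu^{-1}(\kappa^{-1}\operatorname{div}z,\operatorname{div}w)=(f_0,w)+\langle f_1,w\rangle+\varepsilon\langle f_2,w\rangle,\\
\gamma_t=\Phi_F\nabla(bz)+\Phi_G\gamma+f_3,
\end{gathered}\tag{9}
$$

with flat sources and zero data. Put $e=\|z_t\|_0+\|z\|_V+\|\gamma\|_0$. We claim that

$$e(t)^2\lesssim\int_0^t\|f_0\|_0^2+\|\partial_tf_1\|_{V^*}^2+\|f_2\|_{(H^1)^*}^2+\|f_3\|_0^2. \tag{10}$$

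Take $w=z_t$. Integrate the terms $\langle f_1,z_t\rangle$ and $D(\gamma,z_t)$ by parts in time, using $\|\gamma_t\|_0\lesssim e+\|f_3\|_0$. By (7), the dissipation absorbs the terms $\varepsilon B_1$ and $\varepsilon f_2$. The quantities $\|z(t)\|_0^2$ and $\|\gamma(t)\|_0^2$ are at most $C\int_0^t(e^2+\|f_3\|_0^2)$. Lemma 4 and Gronwall's inequality give (10).

Differentiating (9) in time produces sources of the same four types. So Galerkin approximation in a time-independent basis of $V$ gives, for flat sources smooth in time, a unique flat solution in $C^\infty([0,T];V\times L^2)$. We apply this to the sources in (6).

**Step 2: tangential derivatives.** For a time-independent field $X$ tangent to $\partial\Omega$, let
$$\mathcal L_Xz=X\cdot\nabla z-z\cdot\nabla X+(\operatorname{div}X)z .$$
This is the Lie derivative of the flux form of $z$. It preserves the wall condition, and
$$\operatorname{div}\mathcal L_Xz=\operatorname{div}(X\operatorname{div}z),\qquad(\mathcal L_Xz)_N=\operatorname{div}_\Gamma(Xz_N).$$
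Hence, integrating by parts, each form $I$ in (9) satisfies
$$I(\mathcal L_Xz,w)+I(z,\mathcal L_Xw)=I^X(z,w),$$
where $I^X$ has the same type as $I$. That is, $\mu^{-1}$ still multiplies two divergences, and boundary terms still differentiate only $z_N$ and $w_N$. On $\gamma$ and $\pi$ we let $X$ act as $X\cdot\nabla$.

These derivatives of the solution exist. Indeed, the Piola pull-backs by the flow of $X$ are isomorphisms of $V$ with generator $\mathcal L_X$. They carry (9) to problems of the same type, with coefficients smooth in the flow parameter. By Step 1, the difference quotients are bounded in $C^\infty([0,T];V\times L^2)$. The argument can be repeated on the differentiated equation.

Choose finitely many $X$ that span all directions in the interior and all tangential directions in a collar of $\partial\Omega$. Let $Z^\alpha$ denote words in these operators and $\partial_t$. Let $e_k$ be the sum of the energies $e$ of $Z^\alpha(z,\gamma)$ over $|\alpha|\le k$.

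Each $Z^\alpha(z,\gamma)$ solves (9). The inertial commutators go into $f_0$. The commutators with $A$ and $D$, and the derivatives of $g_1,g_4$, go into $f_1$. The viscous commutators go into $f_2$, and the terms from the equation for $\gamma$ go into $f_3$.

A commutator in which $i\ge1$ derivatives leave the unknown has norm $O(\Lambda_{i-1}e_{k+1-i})$ in (10). Thus
$$e_k(t)^2\lesssim\mathcal T_k^2+\int_0^t\sum_{i=1}^k\Lambda_{i-1}^2e_{k+1-i}^2 .$$
Induction and Gronwall's inequality give $\sup_te_k\lesssim\mathcal T_k$.

**Step 3: pressure.** If $\mu>0$, put $\pi=-(\mu\kappa)^{-1}\operatorname{div}z$. If $\mu=0$, define $(\pi,\varphi)$ by the first line of (6) with $w=R\varphi$. That line then holds for all smooth $w$ vanishing on $\Gamma_0$, since $w-R\operatorname{div}w\in V$.

In either case, differentiate that line as in Step 2 and take $w=R\varphi$. No factor $\mu^{-1}$ occurs, so
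$$\sup_t\|Z^\alpha\pi\|_0\lesssim\mathcal T_{|\alpha|+1}.$$
In particular, the solution is smooth inside $\Omega$ and satisfies the required bounds away from the boundary.

**Step 4: normal derivatives.** In the collar use coordinates $(t,y',s)$, with $y'\in\partial\Omega$ and $s=\operatorname{dist}(y,\partial\Omega)$. Put
$$\mathbf w=(z,z_t,\nabla z,\varepsilon\nabla z_t,\pi,\gamma),\qquad (Y,\Pi,\Xi)=(\partial_s^2z,\partial_s\pi,\partial_s\gamma).$$
Take the momentum equation, together with $\partial_s$ of $\kappa^{-1}\operatorname{div}z+\mu\pi=0$ and of the equation for $\gamma$. This gives

$$
\begin{gathered}
(\mathbf A+\varepsilon\mathbf B\partial_t)Y+N\Pi+\mathbf C_1\Xi=h_1,\qquad \mu\kappa\Pi-N\cdot Y=h_2,\\
\Xi_t=\mathbf C_2Y+\mathbf C_3\Xi+h_3 .
\end{gathered}\tag{11}
$$

The matrix $\mathbf B$ is symmetric positive definite. For small $\varepsilon$, strong ellipticity gives $\mathbf Av\cdot v\ge c|v|^2$. The quantities $h_1,h_2,\varepsilon\partial_th_2,h_3$ are linear in $\mathbf w$, its first derivatives in $(t,y')$, and derivatives of $g$ of order at most one.

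Fix an interior point of the collar, and let $\|\cdot\|$ be the $L^2(0,t)$ norm there. We claim that

$$\|Y\|+\|\varepsilon Y_t\|+\|\Pi\|+\|\Xi\|\lesssim\|h_1\|+\|h_2\|+\|\varepsilon\partial_th_2\|+\|h_3\|. \tag{12}$$

Replacing $Y$ by $Y+h_2N$ reduces to $h_2=0$. Multiply the first equation by $Y$ and use $N\cdot Y=\mu\kappa\Pi$. For small $\varepsilon$ this gives
$$\|Y\|+\sqrt\mu\|\Pi\|\lesssim\|h_1\|+\|\Xi\| .$$
Next multiply it by $\varepsilon Y_t$. The pressure term is $\frac12\varepsilon\mu\big((\kappa\Pi^2)_t+\kappa_t\Pi^2\big)$, so $\|\varepsilon Y_t\|$ obeys the same bound. The equation itself then bounds $\|\Pi\|$. Gronwall's inequality for $\Xi$ completes (12).

Let $n_{k,l}$ be the space-time $L^2$ norm, over the collar, of the derivatives of $\mathbf w$ of order at most $k$ with at most $l$ normal derivatives. Steps 2 and 3 give $n_{k,0}\lesssim\mathcal T_{k+1}$.

Divide the middle equation of (11) by $\kappa$. Apply to (11) at most $k-1$ derivatives, of which at most $l-1$ are normal. Then use (12) and integrate over the collar:
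$$n_{k,l}\lesssim n_{k,l-1}+\sum_{i=1}^k\Lambda_i\,n_{k-i,k-i}+\mathcal T_k .$$
By induction, $n_{k,k}\lesssim\mathcal T_{k+1}$. Sobolev embedding gives smoothness up to the boundary and (8). The weak form (6) gives the boundary condition, and (10) with Step 3 gives injectivity. ∎

All these estimates integrate forward in time. Hence, for fixed $U$,

$$|u|_{C^k([0,t]\times\overline\Omega)}\le C_k|Lu|_{C^{k+r}([0,t])},\qquad u\in E_\flat, \tag{13}$$

with $C_k$ independent of $t\le T$. For the Sobolev embedding, extend $u$ by zero to negative times.

## 4. Proof of Theorem 1

We use Hamilton's Nash–Moser theorem [9, II.3.1.1 and III.1.1.1]:

> Let $\Psi$ be a smooth tame map between open subsets of tame Fréchet spaces. Suppose its derivative is invertible at every point, and the family of inverses is continuous and tame. Then $\Psi$ is locally invertible, with smooth tame local inverses.

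Here *tame* means satisfying local estimates $|\Psi(x)|_k\le C_k(1+|x|_{k+r})$ with fixed $r$. Nonlinear differential operators are smooth tame maps. The spaces $E,E_\flat,E'_\flat$ are tame, since Seeley extension makes them tame direct summands of spaces of smooth functions on closed manifolds.

Let $U^0$ be any smooth stable state. Write $p=(m_1^2,m_2^2,m_3^2)$ with $m\in\mathbb R^3$, and define on an open subset of $(U^0+E)\times\mathbb R^3\times E_\flat$
$$\Psi(\hat U,m,u)=\big(\hat U,\ m,\ \mathcal F(\hat U+u,p)-\mathcal F(\hat U,p)\big).$$
Its derivative is triangular, with diagonal $(I,I,L)$. The inverses are tame by Proposition 5. They are continuous because $L_1^{-1}-L_2^{-1}=L_1^{-1}(L_2-L_1)L_2^{-1}$.

So, near $(\hat U,p,g)=(U^0,p^0,0)$, there is a smooth tame map $u=\Theta(\hat U,m,g)$ with

$$\mathcal F(\hat U+u,p)=\mathcal F(\hat U,p)+g,\qquad \Theta(\hat U,m,0)=0 . \tag{14}$$

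Integrating $D_g\Theta=L^{-1}$ from $0$ to $g$ gives, after enlarging $r$,

$$|u|_k\lesssim|g|_{k+r}+|\hat U|_{k+r}|g|_r. \tag{15}$$

**Existence in (a).** The state $\hat U$ is stable on a short interval. Use it as the base state. The residual $g=(f,0,0,0)-\mathcal F(\hat U,p^0)$ is flat. So if $\chi\in C_c^\infty(\mathbb R)$ equals $1$ on $[0,1]$, then $\chi(t/\delta)g\to0$ in $C^\infty$ as $\delta\to0$. Solving (14) with this right side gives a solution on $[0,\delta]$.

**Existence and the estimate in (b).** Take $g=(f,0,0,0)-\mathcal F(\hat U,p)$. It is flat, and the usual composition estimate gives
$$|g|_k\lesssim|p-p^0|+|\hat U-U^0|_{k+3}+|f-f^0|_k .$$
Apply (14) and (15).

**Uniqueness.** Let $U$ be the solution just constructed and $U+u$ another one. Suppose $t_1<T$ is maximal with $u=0$ on $[0,t_1]$. Then $u$ vanishes to infinite order at $t_1$. For $t$ near $t_1$, $Lu$ is a quadratic remainder in the derivatives of $u$ of order at most three. By (13), with norms on $[0,t]$,
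$$|u|_3\le C|u|_3|u|_{r+6}.$$
The last factor tends to zero as $t\downarrow t_1$, which contradicts maximality.

**Part (c).** Extend $U^0$ smoothly to a stable state on $[-\delta,T]$, keeping the wall condition. Let $\chi$ vanish near $-\delta$ and equal $1$ for $t\ge0$. Apply (14) with initial time $-\delta$, with $\hat U=U^0$, and with
$$g=\chi(t)\big(\mathcal F(U^0,p^0)-\mathcal F(U^0,p)\big).$$
For $t\ge0$, the result solves (1) with force $f^0$. It is smooth in $m$. By local injectivity of $\Psi$, it is even in each $m_i$ for which $p_i^0=0$. A smooth even function of $m_i$ is a smooth function of $m_i^2\ge0$, so the solution is smooth in $p$. ∎

## 5. Proof of Theorem 2

We drop the index $n$ and put
$$\tau=t/h,\qquad \bar\tau=\log^2h,\qquad \theta=c_0/\bar\tau,\qquad\alpha=e^{-|\log h|^{3/2}} .$$
The small constant $c_0$ will be fixed at the end. Other constants are independent of $c_0$ and of large $n$. Primes denote $\tau$-derivatives.

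The perturbations are constructed in Step 3, using only $U(0)$ and $p$. We derive a contradiction from each of the following assumptions along a subsequence:

* **(I)** $|U|_8+|\tilde U|_8$ is bounded.
* **(II)** $\mu_0>0$, $\sigma=0$, and the left side of (3) is at most $c_0/t_n$.

### Step 1: an exact equation for the difference

Let $\tilde U-U=(\xi,\pi,\gamma)$.

In case (I), write the difference of each term of (1), except surface tension, as its linearization averaged over the segment from $U$ to $\tilde U$. The averaged cofactor matrix $\bar a$ is invertible and satisfies Piola's identity. So $z=\bar a^T\xi$ satisfies (6) with averaged coefficients and $g_2=g_3=0$. In particular $z\in V$.

The difference of the surface tension terms is $\sigma\mathcal S(z,w)+\sigma(Q,w)_\Gamma$, where $\mathcal S$ is the form of $U$. The remainder $Q$ is a smooth function of the spatial 3-jets of $\eta$ and $\xi$, vanishing to second order in $\xi$.

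The Gagliardo–Nirenberg inequality gives
$$\|\nabla^iu\,\nabla^lv\|_0\lesssim\|u\|_0\|v\|_{C^7}+\|v\|_0\|u\|_{C^7}\qquad(i+l\le7).$$
With the trace theorem, this yields $\|Q\|_\Gamma+\|Q_t\|_\Gamma\lesssim\|z\|_0+\|z_t\|_0$.

In case (II), first eliminate $q$ as a function of $(y,J)$. Then average, and put $z=a(0)^T\xi$. The values of $(F,G)$ stay within $O(c_0)$ of their initial values. The elastic and viscous tensors depend only on $(y,F,G)$, so their $t$-derivatives are $O(c_0/t_n)$. So is $\mathbb B_1$.

In both cases define
$$\mathfrak a=h^2A,\qquad \mathfrak b=h\varepsilon B,\qquad\|z\|_h^2=h^2\|z\|_V^2+\|z\|_0^2,\qquad\mathcal N^2=\|z'\|_0^2+\|z\|_h^2+h\|\gamma\|_0^2 .$$
Write $M(z,w)=(Mz,w)$, and let $\|\cdot\|_*$ be dual to $\|\cdot\|_h$. The equation becomes

$$M(z'',w)+\mathfrak b(z',w)+\mathfrak a(z,w)=(\ell+r_0,w)+\langle r_1+r_2,w\rangle,\qquad w\in V. \tag{16}$$

Here $\ell$ is the rescaled added force, and
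$$r_0=-hM_1z'-h^2M_2z,\qquad r_1=-h^2D(\gamma,\cdot)-h^2\sigma(Q,\cdot)_\Gamma,\qquad r_2=-h^2\varepsilon B_1(z,\cdot).$$
We have $\|\gamma'\|_0\lesssim h(\|z\|_1+\|\gamma\|_0)$ and $\sqrt h\ll\theta$. Therefore

$$\|r_0\|_0+\|r_1\|_*+\|r_1'\|_*+\sqrt h\|\gamma'\|_0\lesssim\theta\mathcal N,\qquad|\langle r_2,w\rangle|\lesssim\theta\mathcal N\sqrt{h\varepsilon}\,\|w\|_1. \tag{17}$$

The $\tau$-derivatives of the forms $M,\mathfrak a,\mathfrak b$ are $O(\theta)$ in the norms $\|\cdot\|_0$, $\|\cdot\|_h$ and $\sqrt{h\varepsilon}\|\cdot\|_1$ respectively. Finally,

$$\|z\|_h^2\lesssim\mathfrak a(z,z)+C(\mathfrak b+M)(z,z),\qquad h\varepsilon\|z\|_1^2\lesssim(\mathfrak b+M)(z,z). \tag{18}$$

At $\tau=0$, the first inequality follows from (7) when $\sigma\lesssim\varepsilon$, and from Lemma 4(i) when $\sigma\ge\varepsilon$ and the material is Hookean. The second follows from (7). Both persist up to $\bar\tau$, because $\theta\bar\tau=c_0$ is small.

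### Step 2: an indefinite energy

For $\lambda=\lambda(\tau)$ in a fixed compact subset of $(0,\infty)$, put $v=z'-\lambda z$ and
$$E_\lambda=M(v,v)+(\mathfrak a+\lambda\mathfrak b+\lambda^2M)(z,z)+h\|\gamma\|_0^2-2\langle r_1,z\rangle .$$
By (17) and (18),

$$\mathcal N^2\lesssim E_\lambda+C(\mathfrak b+M)(z,z), \tag{19}$$

and $E_\lambda\simeq\mathcal N^2$ when $\lambda$ is a large constant.

Call (16) *frozen* when its forms are evaluated at $\tau=0$, and $\gamma$ and the $r_i$ are omitted. For the frozen equation and constant $\lambda$, testing with $v$ gives

$$E_\lambda'=2\lambda E_\lambda-(2\mathfrak b+4\lambda M)(v,v)+2(\ell,v). \tag{20}$$

In the full equation, $r_1$ contributes
$$2\langle r_1,v\rangle-2\langle r_1,z\rangle'=-2\langle\lambda r_1+r_1',z\rangle=O(\theta\mathcal N^2).$$
The contribution of $r_2$ is at most $C\theta(\mathcal N^2+\mathfrak b(v,v))$. The other errors are $O(\theta\mathcal N^2)$. Hence

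$$
\begin{aligned}
E_\lambda'\le{}&2\lambda E_\lambda-(\mathfrak b+4\lambda M)(v,v)+2(\ell,v)+C\theta\mathcal N^2\\
&+\lambda'\big[(\mathfrak b+2\lambda M)(z,z)-2M(v,z)\big].
\end{aligned}\tag{21}
$$

With a large constant $\lambda$, the same computation gives an energy estimate on bounded $\tau$-intervals. It bounds $\mathcal N$ by its initial value and by the sources, measured in $L^2_\tau L^2$, in $C^1_\tau$ with the norm $\|\cdot\|_*$, or as $r_2$ is measured in (17).

### Step 3: a frozen solution with negative energy

*A negative direction.* Choose $\omega,\psi$ that make the integral in (2) negative at $y_0$, and put $\zeta=a^T\psi$. By density, take $\zeta\in C_c^\infty(\mathbb R)$. If $\mu_0=0$, we keep the constraint $i\zeta\cdot\omega=\zeta'\cdot N$ by approximating $\zeta\cdot N$ in $H^2$.

Let $s=-x\cdot N$, and let $\chi_R$ be a cutoff at a large scale $R$. Define
$$
\varphi=\begin{cases}\operatorname{Re}\big(\chi_R\,\zeta(s)e^{i\omega\cdot x}\big),&\mu_0>0,\\
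\operatorname{Re}\operatorname{div}\big(-i\chi_R(\zeta\otimes\omega-\omega\otimes\zeta)e^{i\omega\cdot x}\big),&\mu_0=0 .\end{cases}
$$
The second field is divergence-free, and differs from the first only by terms containing $\nabla\chi_R$. For large $R$, the frozen half-space energy of $b\varphi$ is therefore negative.

Put $\varphi_h=(k/h)^{d/2}\varphi(k(y-y_0)/h)\in V$. For fixed $k$ and small $h$, scaling gives
$$\mathfrak a(\varphi_h,\varphi_h)\le-ck^2+Ck^3,\qquad(\mathfrak b+M)(\varphi_h,\varphi_h)\le C .$$
The term $Ck^3$ comes from surface tension. Fix $k$ small and then $\lambda_0>0$ small, so that
$$(\mathfrak a+2\lambda_0\mathfrak b+4\lambda_0^2M)(\varphi_h,\varphi_h)\le-c .$$

*Reaching it with an interior force.* Let $\chi$ vanish near $0$, with $\chi(1)=1$ and $\chi'(1)=2\lambda_0$. Then $\chi(\tau)\varphi_h$ has $E_{2\lambda_0}(1)\le-c$. It solves the frozen equation with a body force of size $h^{-d/2}$ and a surface traction of size $h^{1-d/2}$, both supported within $O(h)$ of $y_0$.

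Spread the traction smoothly along normals over the layer $\delta h<\operatorname{dist}(y,\Gamma)<2\delta h$. By the fundamental theorem of calculus, this changes the source and its $\tau$-derivative by $O(\sqrt\delta)$ in $\|\cdot\|_*$. The new body force has $L^2$ norm $O(\delta^{-1/2})$.

Cut this force off within distance $\delta h$ of the boundary and during $1-\delta^2<\tau<1$. That changes it by $O(\sqrt\delta)$ in $L^2_\tau L^2$.

Fix $\delta$ small. We obtain $\ell^\sharp\in C_c^\infty((0,1)\times\Omega)$ with
$$|\partial_\tau^i\nabla^l\ell^\sharp|\lesssim h^{-d/2-l}.$$
By the energy estimate, its frozen solution $z^\sharp$ with zero data has $E_{2\lambda_0}(1)\le-c/2$.

*Reaching it with an interior velocity, when $\mu_0>0$.* By (20), $\mathcal N[z^\sharp](\tau)\gtrsim e^{2\lambda_0\tau}$ for $\tau\ge1$.

Let $z_s$ be the unforced frozen solution with data $(0,M^{-1}\ell^\sharp(s))$. These data are supported inside $\Omega$ and the equation is local, so they are compatible to all orders. Thus $z_s$ is smooth in $\tau$ with values in $V$. Duhamel's formula
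$$z^\sharp(\tau_*)=\int_0^1z_s(\tau_*-s)\,ds$$
shows that, for any fixed $\tau_*\ge1$, some $s$ has $\mathcal N[z_s](\tau_*-s)\gtrsim e^{2\lambda_0\tau_*}$.

Suppose $E_{\lambda_0}[z_s]\ge-1$ on $[0,\tau_*]$. Then (20) gives
$$E_{\lambda_0}\lesssim e^{2\lambda_0\tau},\qquad\int_0^{\tau_*}e^{-2\lambda_0\tau}(\mathfrak b+M)(v,v)\,d\tau\lesssim1 .$$
Since $(e^{-\lambda_0\tau}z_s)'=e^{-\lambda_0\tau}v$, inequality (19) yields $\mathcal N[z_s]^2\lesssim(1+\tau)e^{2\lambda_0\tau}$. This is impossible for a large fixed $\tau_*$. So $E_{\lambda_0}[z_s]<-1$ at some time before $\tau_*$.

For perturbations of the second kind, rename this $z_s$ as $z^\sharp$ and set $\ell^\sharp=0$.

In both cases we now have a bounded time $\tau_1$ and $\lambda_1\in\{\lambda_0,2\lambda_0\}$ such that
$$E_{\lambda_1}[z^\sharp](\tau_1)\le-c,\qquad \ell^\sharp=0\ \text{ for }\tau\ge\tau_1 .$$
The energy estimate bounds $\mathcal N[z^\sharp]$ and $\mathcal N[(z^\sharp)']$ on $[0,\tau_1]$. Define the perturbation by
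$$f_n=\alpha h^{-2}a(0)\ell^\sharp(t/h)\qquad\text{or}\qquad v_n=\alpha h^{-1}b(0)(z^\sharp)'(0).$$
Every $C^k$ norm of it is $O(h^m)$ for all $m$.

### Step 4: the negative energy keeps growing

The difference $z-\alpha z^\sharp$ has zero data and solves an equation of the form (16). Its additional sources come from the variation of the coefficients, applied to $\alpha z^\sharp$ and $\alpha\ell^\sharp$. They are $O(\theta\alpha)$ on $[0,\tau_1]$.

The energy estimate gives $\mathcal N[z-\alpha z^\sharp]=O(\theta\alpha)$ there, including the component $\gamma$. Since $\theta\to0$,
$$E_{\lambda_1}[z](\tau_1)\le-c\alpha^2 .$$

For $\tau\ge\tau_1$ choose
$$\lambda(\tau)=\lambda_1-C_1\theta(\tau-\tau_1).$$
The last line of (21) is then at most
$$-C_1\theta(\mathfrak b+\lambda M)(z,z)+C_1\theta\lambda^{-1}M(v,v).$$
While $E_\lambda<0$, (19) gives $\mathcal N^2\lesssim(\mathfrak b+M)(z,z)$. Fix $C_1$ so large that the first term above absorbs $C\theta\mathcal N^2$ whenever $\lambda\ge\lambda_1/2$. The second term is absorbed by $4\lambda M(v,v)$ for large $n$. Finally fix $c_0\le\lambda_1/(2C_1)$, so that $\lambda\ge\lambda_1/2$ up to $\bar\tau$.

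Thus $E_\lambda'\le\lambda_1E_\lambda$ as long as $E_\lambda<0$. The energy therefore stays negative, and
$$E_\lambda(\bar\tau)\le-c\,\alpha^2e^{\lambda_1\log^2h}\longrightarrow-\infty .$$

But $E_\lambda\ge\mathfrak a(z,z)-2\langle r_1,z\rangle$, and the right side is bounded. This is clear in case (I). In case (II) it involves only $\nabla\xi$ and $\gamma$, which are bounded. This contradiction proves both lower bounds.

For the last assertion, suppose (b) and (c) hold and $\beta(t_0,y_0)<0$. Take $p_n=(\varepsilon_n,0,\mu_0)$ and $U_n=U^{p_n}$, and add the force $f_n$ starting at $t_0$. By (b), the perturbed solutions exist and are bounded in $C^8$.

They coincide with $U_n$ up to $t_0$. This follows from the energy estimate of Step 2, which does not use the sign of $\beta$, applied on successive intervals of length $h_n$. We are therefore in case (I), which is impossible. ∎

## 6. Proof of Theorem 3

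For a Hookean material with $\varepsilon=\sigma=0$, we have $P=(\Sigma-q)a$. The boundary condition is $\Sigma n=qn$, so $q>0$. With $X=\nabla\xi\,F^{-1}$, the integrand of (2) is $J$ times the Hermitian extension of
$$\operatorname{tr}(X\Sigma X^T)-q\big((\operatorname{tr}X)^2-\operatorname{tr}X^2\big)+K(\operatorname{tr}X)^2 .$$

Write $F^{-T}N=k_0n$ and $F^{-T}\omega=k_1e+k_2n$, with $k_0,k_1>0$ and $e$ a unit tangent. Every $e$ arises in this way. The substitution $\psi(s)=e^{ik_2s/k_0}\tilde\psi(k_1s/k_0)$ turns $X$ into a multiple of $i\tilde\psi\otimes e-\tilde\psi'\otimes n$.

The components of $\tilde\psi$ orthogonal to $e$ and $n$ decouple and are coercive. Write the rest as $iue+vn$, and put $r^2=\Sigma e\cdot e/q$ and $k=K/q$. Up to a positive factor, the form is
$$\mathcal Q=\int_0^\infty \big(r^2(u^2+v^2)+u'^2+v'^2+k(u+v')^2\big)\,ds+2u(0)v(0),$$
and we may take $u,v$ real. It increases with $r$, so only $r^2=x$ matters.

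Suppose $k<\infty$ and $r\neq1$. Put
$$l^2=\frac{r^2+k}{1+k}=1-\vartheta(1-x),\qquad l>0 .$$
The decaying solutions of the Euler–Lagrange equations are spanned by $(r,1)e^{-rs}$ and $(1,l)e^{-ls}$. On such a solution the integral equals $-uu'-v(v'+k(u+v'))$ evaluated at $s=0$. So the minimum of $\mathcal Q$ with boundary values $(u_0,v_0)$ is
$$\frac{l(1-r^2)u_0^2+2(1+r^2-2rl)u_0v_0+r(1-r^2)v_0^2}{1-rl}.$$
As $k\to\infty$, the minimizers converge in $H^1$ to a field with $u+v'=0$. The same formula with $l=1$ therefore covers $K=\infty$.

Since $(1-r^2)/(1-rl)>0$, the diagonal entries are positive. The determinant is
$$\frac{4rl-(1+x)^2}{1-rl}=\frac{1-x}{1-rl}\cdot\frac{x^3+5x^2+(11-16\vartheta)x-1}{4rl+(1+x)^2}.$$

If it is negative, then $\beta<0$. If it is positive, $\mathcal Q$ stays nonnegative when its integral term is multiplied by $1-\delta$ for small $\delta$, so $\beta>0$. At $x=1$ the cubic equals $16(1-\vartheta)>0$, and $\beta>0$ follows by monotonicity in $r$. ∎

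## 7. Two examples

**Surface tension cannot be dropped in [6].** Take $d=2$, $\rho_0=1$, $G=I$ and $q=J^{-\gamma_0}$ with $\gamma_0>1$. This is the system of [6] with exterior pressure $1$.

The slab $\eta=(\lambda_1y_1,\lambda_2y_2)$ is a static solution for every $\varepsilon$ and $\sigma$, provided $\lambda_2^2=(\lambda_1\lambda_2)^{1-\gamma_0}$. Here $\vartheta=1/(1+\gamma_0)$, and $x=\lambda_1^2/\lambda_2^2$ can take any positive value.

When (4) is positive, Theorem 1 gives bounds uniform in $\varepsilon$ and $\sigma$. For small $x$ it is negative. Theorem 2 then gives unforced, fully compatible data converging in $C^\infty$ whose solutions have no uniform regularity on any fixed time interval, although $F$ is initially constant and invertible.

**A smooth flow from the stress-free state can cross the threshold.** Take the incompressible neo-Hookean annulus $1<|y|<2$, with $\rho_0=1$ and both circles free, and let
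$$\eta=\frac y{|y|}\sqrt{|y|^2+A(t)} .$$
At $\varepsilon=\sigma=0$, integrating the radial equation between the two circles gives an ordinary differential equation for $A$. Its conserved energy is
$$\frac\pi8\dot A^2\log\frac{4+A}{1+A}+\frac\pi2A\log\frac{4(1+A)}{4+A}.$$
The potential tends to infinity as $A\to-1$ and as $A\to\infty$, so the motion is smooth for all time.

On the inner circle $x=(1+A)^2$. Starting from $A=0$ with large $|\dot A|$, the quantity $1+A$ falls below the threshold $0.2956\ldots$. The inviscid limit is regular to all orders on every closed interval before the first crossing. It is not uniformly regular on any interval that extends past the crossing.
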